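\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newcommand{\remk}{\medskip\noindent{\bf Remark: }}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{BRILLOUIN ZONES IN GENERAL POSITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $n$-th Brillouin zone of a point $s$ of a discrete set $S$ is the region in which $s$ is the $n$-th nearest point of $S$. Veerman, Peixoto, Rocha and Sutherland showed that in a proper metric space the closed zones cover and the open zones are disjoint. We prove that in every proper geodesic space the closed zones are the closures of the open ones, for all $S$ outside a $\sigma$-porous set. On a Riemannian $d$-manifold we keep $S$ fixed, periodic or not, and make a generic conformal change of metric supported near $S$. The mediatrices then cross like coordinate hyperplanes. This proves the conformal form of the conjecture that at most $d$ of them meet at a point. Over a closed manifold it also makes each tiling structurally stable.

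We then study focusing with both endpoints free. For a generic metric in any conformal class, two distinct points are joined by at most $2d+1$ geodesics of any one length. On a closed manifold which admits negative curvature, no metric improves on the bounds $d$ and $2d+1$. Finally, we count the geodesic loops at $i$ on $\Hy^2/\Gamma(k)$ for every $k\ge3$.
\end{abstract}

\section{Introduction}

A wave travelling through a crystal is strongly scattered when its wave vector lies on a Bragg plane, that is, on the bisector of the origin and another point of the reciprocal lattice. Brillouin \cite{Br} grouped the chambers cut out by these planes into zones. The $n$-th zone consists of the points for which the origin is the $n$-th nearest lattice point. Bieberbach \cite{Bi} proved in the plane, and Jones \cite{Jo} in all dimensions, that the translates of each zone tile space. For recent work on the Euclidean case see \cite{EG}.

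Veerman, Peixoto, Rocha and Sutherland \cite{VPRS} carried the construction over to a discrete set $S$ in a proper metric space $(X,\rho)$. There the Bragg planes are replaced by the following sets.

\begin{defn}
The \emph{mediatrix} of two distinct points $a,b\in S$ is
$L_{ab}=\{y\in X:\rho(y,a)=\rho(y,b)\}$.
\end{defn}

Each $s\in S$ has an open $n$-th zone $b_n(s)$ and a closed one $B_n(s)$. The main theorem of \cite{VPRS}, Theorem~2.10, says that for fixed $n$ the closed zones cover $X$ and the open zones are disjoint. This still allows the closed zones to overlap in open sets. For a true tiling one wants
\begin{equation}\label{reg}
B_n(s)=\overline{b_n(s)},
\end{equation}
and Proposition~2.12 of \cite{VPRS} asserts this under three conditions on the metric. (All numbered references to \cite{VPRS}, including the two corrections below, concern the 1998 preprint. We make no claim about the journal version.)

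We show that those conditions do not imply \eqref{reg}, and that genericity does. In every proper geodesic space, \eqref{reg} holds for almost every $S$ (Theorem~\ref{porous}). In a Riemannian manifold it holds for every $S$ up to a set of codimension two (Proposition~\ref{codim}). For $n=1$, Reem \cite{Re} has a related result on Voronoi cells, for geodesic spaces with an additional condition on their geodesics.

\bigskip
The periodic case is harder, because the points of $S$ can no longer be moved separately. Let $X$ be the universal cover of a Riemannian $d$-manifold $M$, and let $S\ni x_0$ be the fibre over a point $p_0$. A point on $k$ of the mediatrices $L_{x_0s}$ projects to a point at which $k+1$ geodesics from $p_0$ of equal length meet, or \emph{focus}. This links the zones with the focal decomposition of Kupka and Peixoto \cite{KP}. Conjecture~3.5 of \cite{VPRS} states that for a generic metric at most $d$ mediatrices pass through any point. Its authors single out the case in which only conformal metrics are allowed.

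The closest earlier work is that of Kupka, Peixoto and Pugh \cite{KPP}. For a metric which is generic among \emph{all} metrics, they proved that at most $d+1$ geodesics of equal length join $p_0$ to any one point. This gives the unrestricted form of the conjecture. For compact $M$ they also obtained the bound $2d+2$ with both endpoints free. They conjectured that the generic focal decomposition is stable, and Peixoto and Pugh \cite{PP} proved this for surfaces without conjugate points.

We go beyond these results in three ways.
\begin{enumerate}
\item A generic \emph{conformal} factor, supported in an arbitrarily small neighborhood of $p_0$, suffices. It makes the velocities of focusing geodesics affinely independent (Theorem~\ref{main}). This gives the conjecture, the equality \eqref{reg}, and a normal form for the mediatrices near every point (Theorem~\ref{model}).
\item For closed $M$, each tiling $\{B_n(s)\}_{s\in S}$ of such a metric is structurally stable. This holds in all dimensions, with or without conjugate points (Theorem~\ref{stable}).
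\item With distinct free endpoints, the bound $2d+2$ drops to $2d+1$. This holds in every conformal class and without compactness (Theorem~\ref{free}), and it is optimal (Theorem~\ref{sharp}).
\end{enumerate}
We do not prove the focal stability conjecture itself in the presence of conjugate points.

Several of the tools are classical. Steering a geodesic by a local change of metric, followed by parametric transversality, goes back to the bumpy metric theorems \cite{KT,An}. For conformal changes see \cite{RR}. Affine independence is the general position condition used for central sets by Yomdin \cite{Yo} and for cut loci by Itoh and Sakai \cite{IS}. Buchner \cite{Bu} proved generic stability of the cut locus in low dimensions. Our charts come from Clarke's inverse function argument \cite{Cl}, and the use of porosity follows work on nearest points such as \cite{DMP}.

\bigskip
Section~\ref{results} states the main results and proves those which concern the zones directly. Section~\ref{generic} proves the two theorems on generic conformal metrics. In section~\ref{focus} we show that the bounds are attained. There we also correct the count of loops on $\Hy^2/\Gamma(k)$ given in \cite{VPRS}, and extend it to all levels. The last section collects examples which show that the hypotheses are needed.

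\section{Definitions and main results}\label{results}

\noindent{\bf Notation:} Throughout, $(X,\rho)$ is a proper metric space. The set $S\subset X$ is \emph{discrete}, meaning that bounded sets contain only finitely many of its points. We write $N_r(y)$ for the open ball and $C_r(y)$ for the sphere of radius $r$ about $y$.

\begin{defn}[\cite{VPRS}]
Given $y\in X$ and $s\in S$, put
\[
r=\rho(y,s),\qquad m=\#(N_r(y)\cap S),\qquad \ell=\#(C_r(y)\cap S).
\]
Then $y\in B_n(s)$ if $m<n\le m+\ell$, and $y\in b_n(s)$ if in addition $\ell=1$.
\end{defn}

The set $B_n(s)$ is closed and $b_n(s)$ is open. Moreover $b_n(s)$ misses $B_{n'}(s)$ for $n'\ne n$, and misses $B_n(s')$ for $s'\neq s$.

We call $S$ \emph{regular} if \eqref{reg} holds for all $n$ and $s$. In that case $b_n(s)$ is the interior of $B_n(s)$, because any other point of $B_n(s)$ lies in $B_{n'}(s)=\overline{b_{n'}(s)}$ for $n'=n-1$ or $n'=n+1$. So for regular $S$ the families $\{B_n(s)\}_s$ and $\{B_n(s)\}_n$ are both tilings by closures of disjoint open sets.

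\medskip
We first let $S$ vary. Let $(O_i)_{i\in I}$ be disjoint, nonempty, bounded open sets, only finitely many of which meet any bounded set. A \emph{configuration} is a point $(s_i)$ of $\prod O_i$, and it determines the discrete set $S=\{s_i\}$. Every discrete set arises in this way. A set $Z$ in a metric space is \emph{porous} if there is $c>0$ such that every sufficiently small ball $N_\eps(z)$ with $z\in Z$ contains a ball of radius $c\eps$ which misses $Z$. We give finite products the maximum metric.

\begin{theo}\label{porous}
Let $X$ be a proper geodesic space. The configurations which are not regular form a countable union of sets, each of which depends on finitely many coordinates and is porous in those coordinates.
\end{theo}

Porous sets are nowhere dense, so the regular configurations are residual. By the Lebesgue density theorem, $S$ is also almost surely regular if the $s_i$ are chosen independently from the normalized restrictions to the $O_i$ of a locally doubling measure of full support.

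\begin{proof}
Fix $i$, $n$, and a member $V$ of a countable base of bounded open sets. Let $Z$ be the set of configurations for which $V$ meets $B_n(s_i)$ but not $b_n(s_i)$. The irregular configurations are the union of these countably many sets.

For all $j$ outside a finite set $J\ni i$, every point of $O_j$ is farther from every point of $V$ than any point of $O_i$ is. So $Z$ depends only on the coordinates in $J$.

Take a configuration in $Z$ and a point $y\in V\cap B_n(s_i)$, with $r,m,\ell$ as in the definition. Then $\ell\ge2$, so $r>0$. Since $0\le n-1-m\le\ell-1$, we can choose $n-1-m$ points of $C_r(y)\cap S$ other than $s_i$. Move each of them a distance $2\eps$ along a geodesic towards $y$, and move $s_i$ a distance $\eps$ in the same way.

For small $\eps$ the result is a configuration in which exactly $n-1$ points are nearer to $y$ than $s_i$ is. Also $|\rho(y,s_j)-\rho(y,s_i)|\ge\eps$ for all $j\in J\setminus\{i\}$. Hence $y\in b_n(s_i)$ for every configuration within $\eps/2$ of the new one, and none of these lies in $Z$.
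\end{proof}

\remk The theorem applies to spaces with branching geodesics, such as the Manhattan plane of \cite[Example~2.6]{VPRS}, where mediatrices can have interior.

\medskip
If nothing is assumed to be generic, the following remains. It is sharp, by Example~\ref{bad}.

\begin{prop}\label{codim}
If $X$ is a complete Riemannian manifold of dimension $d\ge2$, then for every discrete $S$ the set $B_n(s)\setminus\overline{b_n(s)}$ has Hausdorff dimension at most $d-2$.
\end{prop}

\begin{proof}
Let $y\in B_n(s)$. If $\ell=1$, then $y\in b_n(s)$. Suppose $C_r(y)\cap S=\{s,s'\}$. Geodesics do not branch, so moving $y$ slightly along a minimizing geodesic towards either point makes that point strictly the nearer of the two. Thus $y$ lies in the closures of both $b_{m+1}(s)$ and $b_{m+2}(s)$.

If $\ell\ge3$, consider the distance from a three-point subset of $C_r(y)\cap S$. This function is locally semiconcave away from that subset \cite{MM}. Its superdifferential at $y$ contains three distinct unit vectors, so it has dimension at least two. The points where the superdifferential of a semiconcave function has dimension at least two form a countably $(d-2)$-rectifiable set \cite{AAC}. Finally, $S$ has only countably many three-point subsets.
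\end{proof}

\bigskip
We now fix $S$ and vary the metric. From here on, $(M,g)$ is a smooth, connected, complete Riemannian manifold of dimension $d\ge2$. Let $P\subset M$ be discrete, let $\pi:X\to M$ be a connected covering with the lifted metric, and put $S=\pi^{-1}(P)$. The case $X=M$ gives an arbitrary discrete set. The universal cover with $P=\{p_0\}$ gives the setting of the conjecture. A \emph{segment} is a unit speed geodesic $[0,T]\to M$ with $T>0$, not necessarily minimizing.

\begin{defn}
A metric is \emph{in general position over $P$} if, for every $y\in M$ and $T>0$, the final velocities of the segments of length $T$ from $P$ to $y$ are affinely independent in $T_yM$.
\end{defn}

Distinct segments of equal length have distinct final velocities, so there are then at most $d+1$ such segments.

For an open set $U\subset M$, let $\F_U$ be the space of smooth functions on $M$ which vanish outside $U$ and tend to zero at infinity. We give it the topology of uniform convergence together with $C^\infty$ convergence on compact sets. It is a separable Fr\'echet space, and $g_u=e^{2u}g$ is complete for every $u\in\F_U$. For closed $M$, the space $\F_M=C^\infty(M)$ parametrizes the whole conformal class.

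Call a closed set $Z\subset\F_U$ \emph{thin} if there is a finite-dimensional subspace all of whose translates meet $Z$ in a Lebesgue null set. A property holds for \emph{generic} $u$ if it holds outside a countable union of thin sets. It then holds on a set which is both residual and prevalent in the sense of \cite{HSY}.

\begin{theo}\label{main}
Let $U$ be any open set containing $P$. For generic $u\in\F_U$, the metric $g_u$ is in general position over $P$.
\end{theo}

\begin{theo}\label{free}
For generic $u\in\F_M$, the metric $g_u$ has the following property. For every finite set $A\subset M$ and every $T>0$, there are, up to reversal, at most $d\cdot\#A+1$ segments of length $T$ with both ends in $A$.

In particular, at most $2d+1$ geodesics of equal length join two distinct points, and at most $2d+2$ oriented loops of equal length are based at any one point.
\end{theo}

Thus, for such a metric and \emph{every} choice of $p_0$, at most $2d$ mediatrices $L_{x_0s}$ pass through a point of $X\setminus S$. Both theorems are proved in section~\ref{generic}. Here we draw the consequences of general position.

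\begin{theo}\label{model}
Let $g$ be in general position over $P$, and suppose $C_r(y)\cap S=\{s_1,\dots,s_\ell\}$. Then $\ell\le d+1$, and there is a bi-Lipschitz chart about $y$ whose first $\ell-1$ coordinates are the functions $\rho(\cdot,s_i)-\rho(\cdot,s_\ell)$, $i<\ell$. Consequently:
\begin{enumerate}
\item[(a)] $S$ is regular, and for each $n$ no point lies in more than $d+1$ of the tiles $B_n(s)$.
\item[(b)] For $x_0\in S$, any $k$ of the mediatrices $L_{x_0s}$ are either without a common point or meet in a Lipschitz submanifold of codimension $k$. At most $d$ of them pass through any point.
\end{enumerate}
\end{theo}

\begin{proof}
Write $f_s=\rho(\cdot,s)$. Let $K_i\subset T_yX$ be the set of final velocities of the minimizing geodesics from $s_i$ to $y$ (we may assume $r>0$). These geodesics project to segments of length $r$ from $P$ to $\pi(y)$. So the $K_i$ are nonempty and disjoint, and their union is affinely independent. Hence $\ell\le d+1$.

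For each $j<\ell$ there is an affine function on $T_yX$ equal to $1$ on $K_j$ and to $0$ on the other $K_i$. Let $e_j$ be its gradient. Then
\[
\langle w_i-w_\ell,e_j\rangle=\delta_{ij}\qquad(w_i\in K_i,\ w_\ell\in K_\ell,\ i,j<\ell).
\]
In particular the $e_j$ are linearly independent. Choose smooth coordinates $(a,b)\in\R^{\ell-1}\times\R^{d-\ell+1}$ centered at $y$ with $\partial/\partial a_j=e_j$ at $y$. Limits of minimizing geodesics are minimizing. So a small enough product $W$ of two coordinate balls has these properties:
\begin{enumerate}
\item[(i)] If $s\notin\{s_1,\dots,s_\ell\}$, then $f_s$ is either less than all the $f_{s_i}$ throughout $\overline W$, or greater than all of them throughout $\overline W$.
\item[(ii)] If $w_1,\dots,w_\ell$ are the final velocities of any minimizing geodesics from $s_1,\dots,s_\ell$ to a point of $\overline W$, then the matrix $(\langle w_i-w_\ell,\partial/\partial a_j\rangle)_{i,j<\ell}$ is within $1/4$ of the identity in operator norm.
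\end{enumerate}
We call $W$ a \emph{box} at $(y,r)$. When $\ell=1$, and in particular when $r=0$, only (i) is required.

Put $F=(f_{s_i}-f_{s_\ell})_{i<\ell}$. Where $f_s$ is differentiable, its gradient is the final velocity of the minimizing geodesic from $s$. So $\|\partial_aF-I\|\le1/4$ almost everywhere in $W$. It follows that $a\mapsto F(a,b)-a$ is $\frac14$-Lipschitz, for almost every $b$ by Fubini's theorem, and then for every $b$ by continuity. Therefore $H(a,b)=(F(a,b),b)$ is bi-Lipschitz, and its image is open by invariance of domain. This is the required chart.

Since $F$ takes every value near $0$ in each neighborhood of $y$, every strict ordering of $f_{s_1},\dots,f_{s_\ell}$ occurs arbitrarily near $y$. With (i), this gives $y\in\overline{b_{m+j}(s_i)}$ for all $i,j\le\ell$, so $S$ is regular. The tiles $B_n(s)$ containing a point have their centers on one sphere about it, which completes (a). For (b), take $s_\ell=x_0$. The mediatrices through $y$ are then coordinate hyperplanes.
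\end{proof}

In the next theorem, primes denote objects defined by a second metric $g'$, which need not be conformal to $g$.

\begin{theo}\label{stable}
Let $M$ be closed, let $X\to M$ be normal with deck group $G$, and let $g$ be in general position over $P$. Fix $n\le\#S$, a point $x_0\in S$ and a compact set $K\subset X$. If $g'$ is sufficiently $C^\infty$-close to $g$, there are homeomorphisms $h$ and $\hat h$ of $X$, tending to the identity as $g'\to g$, with these properties:
\begin{enumerate}
\item[(a)] $h$ commutes with $G$, and $h(B_n(s))=B_n'(s)$ for all $s\in S$.
\item[(b)] For all $z\in K$ and $s\in S$, the numbers $\rho(z,s)-\rho(z,x_0)$ and $\rho'(\hat hz,s)-\rho'(\hat hz,x_0)$ are both positive, both negative or both zero.
\end{enumerate}
\end{theo}

\begin{proof}
(a) At each $y\in X$ take a box at $(y,r)$, where $r$ is the $n$-th smallest distance from $y$ to a point of $S$. Take it small enough that its closure embeds in $M$. Choose finitely many of these boxes, $W_1,\dots,W_q$, whose projections cover $M$. Let $\chi_1,\dots,\chi_q$ be a subordinate smooth partition of unity on $M$, lifted to $X$. For $0\le k\le q$ put
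\[
f^k_s=f_s+\psi_k\,(f'_s-f_s),\qquad \psi_k=\chi_1+\dots+\chi_k .
\]
Each family $(f_s^k)_{s\in S}$ defines zones by the ranking of its values. These are the zones of $g$ for $k=0$ and of $g'$ for $k=q$.

As $g'\to g$, the ratios $f'_s/f_s$ tend to $1$ uniformly, and $g'$-minimizing geodesics subconverge to $g$-minimizing ones. So for $g'$ near $g$, property (i) holds in each box for each family $f^k$, and (ii) holds for $g'$ with $1/3$ in place of $1/4$. In any one box, define $F'$ and $F^k$ from $f'$ and $f^k$ as before. Then
\[
dF^k=(1-\psi_k)\,dF+\psi_k\,dF'+(F'-F)\,d\psi_k ,
\]
so $\|\partial_aF^k-I\|\le1/2$ almost everywhere, for $g'$ near $g$. Hence $H^k=(F^k,b)$ is an open embedding of the box.

Now work in $W_k$. The maps $H^{k-1}$ and $H^k$ agree off the compact set $W_k\cap\operatorname{supp}\chi_k$. For $(a,b)$ in that set, let $\delta=|F^k(a,b)-F^{k-1}(a,b)|$. The map
\[
a'\mapsto a'-F^k(a',b)+F^{k-1}(a,b)
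\]
is $\frac12$-Lipschitz and preserves the closed ball of radius $2\delta$ about $a$. This ball stays inside the box when $g'$ is near $g$. The fixed point satisfies $H^k(a',b)=H^{k-1}(a,b)$. By symmetry, $H^{k-1}$ and $H^k$ have the same image.

So $h_k=(H^k)^{-1}\circ H^{k-1}$ is a homeomorphism of $W_k$. It is close to the identity, and equal to it off a compact set. Since $F^k\circ h_k=F^{k-1}$, it carries the ordering of the $f^{k-1}_{s_i}$ to that of the $f^k_{s_i}$. By (i), this ordering determines the $n$-th zones in $W_k$. Extend $h_k$ equivariantly to the translates of $W_k$, and by the identity elsewhere. Then $h=h_q\circ\dots\circ h_1$ is as required.

(b) Cover $K$ by finitely many boxes at pairs $(y,\rho(y,x_0))$. Choose smooth $\chi_k\ge0$ on $X$, compactly supported in these boxes, whose sum is at most $1$ and equals $1$ near $K$. Repeat the construction, extending each $h_k$ by the identity. Now $x_0$ is one of the $s_i$ in every box. So $h_k$ carries the sign of $f_s^{k-1}-f_{x_0}^{k-1}$ to that of $f_s^k-f_{x_0}^k$, for every $s\in S$. The composite $\hat h$ maps $K$ into the set where $f^q=f'$.
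\end{proof}

\remk Suppose $X$ is the universal cover, $P=\{p_0\}$, and $g$ has no conjugate points. The exponential map identifies $T_{p_0}M$ with $X$. It identifies the focal decomposition with the partition of $X$ by the number of mediatrices $L_{x_0s}$ through a point. On a given bounded set the same is true for nearby metrics. So (b) gives stability of the focal decomposition on bounded sets in every dimension; for $d=2$ compare \cite{PP}. The restriction to one tiling or one compact set should be compared with the global rigidity theorem for flat tori in \cite{KMP}.

\section{Brillouin zones for generic conformal metrics}\label{generic}

Let $\Sigma$ be the bundle of oriented tangent directions of $M$. It has dimension $2d-1$ and does not depend on the metric. For $\xi\in\Sigma$ and $T>0$, let $\Phi_u(\xi,T)\in\Sigma$ be the final direction of the $g_u$-segment with initial direction $\xi$ and length $T$.

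A \emph{line} is a complete geodesic. We regard it as an immersed copy of $\R$, or of a circle if it is closed. Distinct points of this copy have distinct tangent lines, since a geodesic which returned with the opposite velocity would have velocity zero half-way. Distinct lines have no tangent line in common. Two geodesics which cross with different tangents do not meet again nearby. By compactness, a finite family of segments therefore has only finitely many such crossings.

\begin{defn}
A finite family of segments is \emph{free in $U$} if it can be ordered so that each segment passes exactly once, at an interior time, through some point of $U$ which lies on no earlier segment.
\end{defn}

By the remarks above, it is enough that each segment runs exactly once over some arc of its line which lies in $U$ and which no earlier segment overlaps.

\begin{lem}\label{steer}
Suppose the $g_u$-segments with initial directions $\xi_i$ and lengths $T_i$, $1\le i\le N$, are free in $U$. Then the derivative at $\phi=0$ of
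\[
C_c^\infty(U)\to\Sigma^N,\qquad \phi\mapsto\big(\Phi_{u+\phi}(\xi_i,T_i)\big)_{i=1}^N
\]
is surjective.
\end{lem}

\begin{proof}
Rename $g_u$ as $g$. Let $\sigma:[0,T]\to M$ be one of the segments, and let $z$ be its point from the definition of freeness. Choose a Fermi coordinate neighborhood $W\subset U$ of $z$ which misses the earlier segments, and for which $\sigma^{-1}(W)$ is an interval $I$ with closure in $(0,T)$. Perturbations supported in $W$ do not affect the earlier segments. So the derivative is block triangular, and it suffices to show that these perturbations produce every variation of the final direction of $\sigma$.

The geodesics of $e^{2\eps\phi}g$ satisfy
\[
\nabla_{\dot c}\dot c=\eps|\dot c|^2\nabla\phi-2\eps\,d\phi(\dot c)\,\dot c .
\]
Differentiate at $\eps=0$, and write the variation field as $j\dot\sigma+J$ with $J\perp\dot\sigma$. Then
\[
j''=-(\phi\circ\sigma)',\qquad J''+R(J,\dot\sigma)\dot\sigma=(\nabla\phi)^\perp ,
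\]
with zero initial conditions. The variation of the final direction is given by $\big(j(T),J(T),J'(T)\big)$.

In Fermi coordinates, $\phi\circ\sigma$ and $(\nabla\phi)^\perp$ can be prescribed independently, as any smooth data compactly supported in $I$. So $j(T)=-\int_0^T\phi\circ\sigma$ is arbitrary. Let $Y$ be a normal Jacobi field with any given values $Y(T)$ and $Y'(T)$. Let $\chi$ pass from $0$ to $1$ within a compact subinterval of $I$. Then $J=\chi Y$ solves the second equation with a right-hand side compactly supported in $I$. So $J(T)$ and $J'(T)$ are arbitrary as well.
\end{proof}

The \emph{data} of a segment are its initial direction, its length and its final direction. The next result reduces genericity statements to counting parameters.

\begin{prop}\label{count}
Let $Q$ be a countable union of manifolds of dimension less than $N(2d-1)$. Let
\[
q\mapsto\big(\xi_i(q),T_i(q),\eta_i(q)\big)_{i=1}^N
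\]
be a smooth map from $Q$ to $(\Sigma\times(0,\infty)\times\Sigma)^N$. For generic $u\in\F_U$, no family of $N$ segments of $g_u$ which is free in $U$ has its data in the image of this map.
\end{prop}

\begin{proof}
We may assume that $Q$ is a single manifold. The set
\[
\mathcal Y=\{(u,q):\Phi_u(\xi_i(q),T_i(q))=\eta_i(q)\text{ for all }i\}
\]
is closed in $\F_U\times Q$. Let $(u_0,q_0)\in\mathcal Y$ correspond to a free family. By Lemma~\ref{steer}, there is a finite-dimensional subspace $E\subset C_c^\infty(U)$ along which the derivative of $u\mapsto(\Phi_u(\xi_i(q),T_i(q)))_i$ is surjective at $(u_0,q_0)$. By continuity it remains surjective on an open neighborhood $\mathcal O$ of this point.

Choose a neighborhood $\mathcal N\times Q_0\subset\mathcal O$ of $(u_0,q_0)$ with $\mathcal N$ closed and $Q_0$ compact. The projection $Z$ of $\mathcal Y\cap(\mathcal N\times Q_0)$ to $\F_U$ is closed. For any $u$, the implicit function theorem shows that
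\[
\{(\phi,q)\in E\times Q:(u+\phi,q)\in\mathcal Y\cap\mathcal O\}
\]
is empty or a manifold of dimension $\dim E+\dim Q-N(2d-1)<\dim E$. Its projection to $E$ is null, so $Z$ is thin.

Since $\F_U\times Q$ is second countable, countably many such neighborhoods cover all the points of $\mathcal Y$ which correspond to free families.
\end{proof}

Geodesics which focus need not form a free family, because they can overlap along a line which returns to $P$. The first three steps of the next proof deal with such returns.

\begin{proof}[Proof of Theorem~\ref{main}]
A \emph{visit} of a complete geodesic $c:\R\to M$ is a time $t$ with $c(t)\in P$. Visits are isolated, and $c$ lies in $U$ near each of them. As $P$ is countable, a direction based at a point of $P$ contributes $d-1$ parameters. In each step we assume that $u$ satisfies the conclusions of the previous ones.

\medskip\noindent
\emph{Step 1. Generically, no geodesic has three visits. In particular, no closed geodesic meets $P$.}

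Let $t_0<t_1<t_2$ be consecutive visits. If $t_1-t_0$ is a period of $c$, it is the least one, so the single segment $c|_{[t_0,t_1]}$ is free. Its initial and final directions agree. Its data thus depend on $(d-1)+1<2d-1$ parameters.

Otherwise the least period, if there is one, is at least $t_2-t_0$. Then $c|_{[t_0,t_1]}$ and $c|_{[t_1,t_2]}$ do not overlap, and they form a free pair. Their data consist of three directions at points of $P$ and two lengths, and $3(d-1)+2<2(2d-1)$. Proposition~\ref{count} excludes both cases.

\medskip\noindent
\emph{Step 2. Generically, two segments of equal length with both ends in $P$ coincide up to reversal.}

Otherwise, by Step 1, they lie on distinct lines which are not closed, so they form a free pair. Their data depend on $4(d-1)+1<2(2d-1)$ parameters, and Proposition~\ref{count} applies.

This settles the theorem for $y\in P$. There are then at most two segments of length $T$ from $P$ to $y$, and two distinct vectors are affinely independent.

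\medskip\noindent
\emph{Step 3. Generically, if $c$ has visits at $0$ and at $t\ne0$, then $c(T)\ne c(-T)$ for all $T>0$.}

Suppose $c(T)=c(-T)$. We may assume $t>0$. By Step 1, $c$ is not closed and $T\ne t$. Consider the three segments of $c$ which run from time $0$ to the times $t$, $T$ and $-T$. The longer of the first two covers an arc adjacent to $t$ which the shorter does not overlap. The third covers an arc just before $0$ which neither of the others overlaps. So the family is free.

Its data consist of one direction at $c(0)$, two lengths, one direction at $c(t)$, and two directions at a common point of $M$. The number of parameters is
\[
(d-1)+2+(d-1)+\big(d+2(d-1)\big)=5d-2<3(2d-1),
\]
and Proposition~\ref{count} applies.

\medskip\noindent
\emph{Step 4. If $y\notin P$, every finite family of segments of length $T$ from $P$ to $y$ is free.}

Segments on distinct lines do not overlap, so it is enough to consider one line $c$. It is not closed. If it has one visit, it carries at most two of the segments, and these leave that visit in opposite directions. They form a free family.

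Suppose it has two visits, at $0$ and $t$. By Step 3, applied at each visit, there is at most one segment $\sigma$ starting at $0$ and at most one segment $\tau$ starting at $t$. A single segment is free, so suppose both are present. As $y\notin P$, the parameter interval of $\tau$ does not end at $0$. So it either contains or avoids a neighborhood of $0$, while $\sigma$ covers exactly one side of $0$. Hence one of the two covers an arc near $0$ which the other does not overlap. Put that one second. The first runs once over an arc in $U$ near its own start, so the pair is free.

\medskip\noindent
\emph{Step 5. Generically, general position holds at all $y\notin P$.}

If it fails, choose a minimal family of segments of length $T$ from $P$ to $y$ whose final velocities are affinely dependent. Let $N$ be its size, so that $3\le N\le d+2$. The first $N-1$ velocities are affinely independent. The last lies in the intersection of their affine span with the unit sphere, which is a sphere of dimension $N-3$. This condition on directions does not depend on $u$, since the unit spheres of $g_u$ and $g$ at $y$ are homothetic.

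The data therefore lie in the image of a manifold whose parameters are the initial directions, the length, the point $y$ and the final directions. Its dimension is
\[
N(d-1)+1+d+(N-1)(d-1)+(N-3)=N(2d-1)-1 .
\]
The family is free by Step 4, so Proposition~\ref{count} excludes it.
\end{proof}

When both endpoints are free, closed geodesics can no longer be avoided. We cut the segments into pieces which do not overlap.

\begin{proof}[Proof of Theorem~\ref{free}]
Let $a=\#A$. Consider $N\ge1$ segments of length $T$ with ends in $A$, distinct up to reversal. Orient each line which carries one of them, and orient the segments accordingly. Suppose $N_1$ of the segments lie on closed lines and $N_2$ on the others.

Take the $N_2$ segments, together with the whole of each closed line involved, and cut them at every passage through $A$. Let $\tau_1,\dots,\tau_e$ be the distinct pieces. They do not overlap each other or themselves, so they form a free family in $M$. Without constraints, their data would depend on $ad+e(2d-1)$ parameters: the points of $A$, and two directions and a length for each piece. There are two kinds of constraints.

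First, let $\nu$ be the total number of passages through $A$ of the closed lines, each line being traversed once. At each passage the final direction of one piece equals the initial direction of a piece. These $\nu$ identifications involve disjoint pairs of ends, so they remove $\nu(d-1)$ parameters. An oriented segment of length $T$ on a closed line is determined by the passage at which it starts, so $N_1\le\nu$.

Second, the length of each of the other $N_2$ segments is a sum of lengths of pieces. These $N_2$ linear forms are independent. Indeed, on a line which is not closed the segments start at distinct times, so the first piece of each belongs to none of those which start later. The equality of the $N_2$ lengths therefore removes at least $N_2-1$ further parameters.

So the data lie in the image of a manifold of dimension at most
\[
e(2d-1)+ad-\nu(d-1)-(N_2-1).
\]
This manifold depends only on the combinatorial pattern of pieces, identifications and sums, and there are countably many patterns. By Proposition~\ref{count}, for generic $u$ only patterns with $\nu(d-1)+N_2-1\le ad$ occur. Since $d\ge2$, we get $N\le\nu+N_2\le ad+1$.
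\end{proof}

\section{Focusing in two families of examples}\label{focus}

Our first examples are aspherical manifolds, where topology forces focusing for every metric. Part (a) below is a form of Lebesgue's covering argument. Part (b) uses a theorem of Dranishnikov \cite{Dr}: if a group $G$ has a finite classifying space $BG$, cyclic centralizers of nontrivial elements, and cohomological dimension $d\ge2$, then its topological complexity is $2d$. This means that at least $2d+1$ open sets are needed to cover $BG\times BG$ in such a way that, on each of them, a path from $p$ to $q$ can be chosen continuously in $(p,q)$.

\begin{theo}\label{sharp}
Let $M$ be a closed aspherical manifold of dimension $d\ge2$, with any metric, and let $X$ be its universal cover.
\begin{enumerate}
\item[(a)] For every $p_0$ and every $n$, some point of $B_n(x_0)$ lies on at least $d$ mediatrices $L_{x_0s}$.
\item[(b)] If $M$ admits some metric of negative curvature, then $p_0$ can be chosen so that a point of $B_1(x_0)\setminus S$ lies on at least $2d$ of these mediatrices. In particular, two distinct points of $M$ are joined by $2d+1$ geodesics of equal length.
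\end{enumerate}
\end{theo}

\begin{proof}
The deck group $G$ is torsion free, and $S=Gx_0$.

(a) The $n$-th smallest distance to $S$ is a continuous $G$-invariant function, hence bounded. So the tiles $B_n(s)$ form a locally finite invariant cover of $X$ by compact sets. Suppose no point lies in $d+1$ of them. By cocompactness the same is true of their open $\eps$-neighborhoods for small $\eps$. The nerve $\mathcal K$ of this open cover has dimension less than $d$. The stabilizer of a simplex permutes its vertices freely, so it is finite and hence trivial.

An equivariant partition of unity gives an equivariant map $X\to\mathcal K$. Since $X$ is contractible, there is an equivariant map $\mathcal K\to X$, and the composite is equivariantly homotopic to the identity. So the identity of $M$ factors through $\mathcal K/G$ up to homotopy. This contradicts $H_d(M;\Z/2)\ne0$. Hence some point lies in $d+1$ tiles, and it is equidistant from their centers. Translate one of the centers to $x_0$.

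(b) Here centralizers of nontrivial elements of $G$ are infinite cyclic, so roots in $G$ are unique. For a finite nonempty set $F\subset G$ put
\[
W_F=\Big\{(x,y)\in X\times X:\ \max_{\gamma\in F}\rho(x,\gamma y)<\min_{\gamma\notin F}\rho(x,\gamma y)\Big\}.
\]
These sets are open, and distinct sets $F$ of the same size give disjoint $W_F$. An element $(\alpha,\beta)\in G\times G$ carries $W_F$ to $W_{\alpha F\beta^{-1}}$.

Suppose $\alpha F\beta^{-1}=F$ and $\gamma\in F$. Then $\alpha^j=(\gamma\beta\gamma^{-1})^j$ for some $j\ge1$, so $\alpha\gamma\beta^{-1}=\gamma$. Thus the stabilizer of $F$ fixes each of its elements, and we can choose $\gamma_F\in F$ equivariantly in $F$.

To $(x,y)\in W_F$ assign the projection to $M$ of the geodesic from $x$ to $\gamma_Fy$ in the negatively curved metric. For each $j$, this descends to a continuous choice of paths on the image in $M\times M$ of $\bigcup_{\#F=j}W_F$. By Dranishnikov's theorem, the images for $j=1,\dots,2d$ do not cover $M\times M$.

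Every pair $(x,y)$ lies in $W_F$, where $F$ is the set of $\gamma$ which minimize $\rho(x,\gamma y)$. So some $x$ has at least $2d+1$ nearest points in some orbit $Gy$. In particular $x\notin Gy$. Take one of these nearest points as $x_0$.
\end{proof}

Thus the bound $d$ of Theorem~\ref{model} and the bound $2d+1$ of Theorem~\ref{free} are optimal in every dimension. On these manifolds they are the exact values for a generic metric in each conformal class.

\bigskip
Our second examples are the surfaces $\Hy^2/\Gamma(k)$, where $\Gamma(k)$ is the principal congruence subgroup of level $k$. They are far from generic. We use curvature $-1$, so our lengths are twice those of \cite{VPRS}. The computation is an elementary refinement of the one there.

Let $R(m)$ be the number of Gaussian integers of norm $m$. Let $R_k(m)$ be the number of Gaussian integers $\alpha$ of norm $k^2m+4$ which satisfy
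\begin{equation}\label{cong}
\alpha\equiv2\pmod k\quad(k\text{ odd}),\qquad\qquad
\alpha\equiv2+imk\pmod{2k}\quad(k\text{ even}).
\end{equation}
Put $\eps_m=1$ for even $m$ and $\eps_m=1/2$ for odd $m$.

\begin{theo}\label{loops}
Let $k\ge3$. The length $t$ of a geodesic loop at $i$ on $\Hy^2/\Gamma(k)$ satisfies $2\cosh t=k^2m+2$ for a positive integer $m\equiv0,1\pmod4$. For each such $m$, the number of oriented loops of this length is
\[
\eps_m\,R(m)\,R_k(m).
\]
For $k=3,4,5$ this equals $\frac14\eps_m R(m)R(k^2m+4)$.
\end{theo}

\begin{proof}
The oriented loops correspond to the matrices
\[
\gamma=I+k\begin{pmatrix}a&b\\c&e\end{pmatrix}\ne I
\]
in $SL(2,\Z)$, and $2\cosh t$ is the sum of the squares of the entries of $\gamma$. Put
\[
\omega=(a+e)+i(b-c),\qquad \beta=(a-e)+i(b+c),\qquad \alpha=2+k\omega .
\]
As $a,b,c,e$ run through $\Z$, the pair $(\omega,\beta)$ runs once through all pairs of Gaussian integers with $\omega\equiv\beta\pmod2$. With $m=|\beta|^2$, the condition $\det\gamma=1$ reads $|\alpha|^2=k^2m+4$, and then $2\cosh t=k^2m+2$.

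Modulo $2$, the number $\beta$ is $0$ if $m\equiv0\pmod4$, and is $1+i$ if $m\equiv2\pmod4$. If $m$ is odd, then $m\equiv1\pmod4$, and each of the classes $1$ and $i$ contains half of the $R(m)$ possible values of $\beta$.

Let $k$ be odd, so that $\omega\equiv\alpha\pmod2$. If $m\equiv2\pmod4$, then $\alpha\equiv\beta\equiv1+i\pmod2$. Both $|\alpha|^2$ and $k^2m$ are then $2$ modulo $8$, which is impossible. In the other cases $|\alpha|^2\equiv m\pmod4$. So each $\alpha$ counted by $R_k(m)$ is congruent modulo $2$ to exactly $\eps_mR(m)$ values of $\beta$.

Let $k$ be even. From $\det\gamma=1$ we get $a+e\equiv0\pmod k$, so $\beta$ has even real part. Hence $m\equiv0,1\pmod4$ and $\omega\equiv\beta\equiv im\pmod2$. The condition on $\omega$ is \eqref{cong}, and the condition on $\beta$ holds for $\eps_mR(m)$ values. Conversely, any such $\alpha$ and $\beta$ give a matrix $\gamma$.

For $k=3$ and $k=5$, the only residues modulo $k$ whose norm is $4$ modulo $k$ are the four distinct residues $\pm2,\pm2i$. So exactly one associate of each $\alpha$ of norm $k^2m+4$ satisfies \eqref{cong}. For $k=4$, the number $\alpha/2$ is a Gaussian integer of norm $4m+1$. One of its coordinates is odd, and the other is $2m$ modulo $4$. So exactly one of its associates is $1+2im$ modulo $4$, which is again \eqref{cong}.
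\end{proof}

\remk For $k=3,5$, the formula of \cite[Theorem~4.7]{VPRS} agrees with this one when $4$ divides $m$, but it omits the odd $m$. The reason is that the matrix entries in \cite[Lemma~4.5]{VPRS} can be half-integers when $k$ is odd. For example, the loop given by $z\mapsto z+3$ has $m=1$. For larger $k$ the congruence \eqref{cong} cannot in general be replaced by a factor $\frac14$: we have $R_7(4)=2$, while $R(200)=12$.

\section{Examples of irregular zones}

\begin{exam}\label{bad}
Let $Y$ be a circle or a round sphere of diameter $1$, with antipodal points $o$ and $o'$. Let $X=\R^e\times Y$. Choose distinct unit vectors $a_1,\dots,a_k\in\R^e$ with sum zero, and let $S$ consist of $x_0=(0,o')$ and the points $s_i=(a_i,o)$. If $y=(z,w)$ and $t$ is the distance from $w$ to $o$, then
\begin{equation}\label{diff}
\rho(y,x_0)^2-\rho(y,s_i)^2=2\langle z,a_i\rangle-2t .
\end{equation}
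The sum of these numbers is $-2kt\le0$, so $x_0$ is never strictly the farthest point. Hence
\[
b_{k+1}(x_0)=\emptyset,\qquad B_{k+1}(x_0)=\{(z,o):z\perp a_i\text{ for all }i\}\ne\emptyset .
\]
We record three cases.

\smallskip
(1) Take $k=2$, $e=d-1$ and $Y$ a circle. Then $B_3(x_0)$ has dimension $d-2$, so Proposition~\ref{codim} is sharp.

\smallskip
(2) Take $k=3$, $e=2$ and $Y$ a circle. We check that this flat manifold is Brillouin over $S$ in the sense of \cite[Definition~2.5]{VPRS}. It is metrically consistent, as is every complete Riemannian manifold. By \eqref{diff}, each mediatrix is given by setting a nonzero linear function of $z$ equal to a continuous function of $w$. So its complement has two components, and each of its points lies in the closure of both. Thus it is minimally separating.

Any three of $0,a_1,a_2,a_3$ are affinely independent. So for any three points of $S$ and fixed $w$, the two differences of squared distances form an invertible affine function of $z$. All four pairs of signs therefore occur near each common point of the two mediatrices, which is topological transversality. Since $B_4(x_0)$ is a point and $b_4(x_0)$ is empty, \cite[Proposition~2.12]{VPRS} fails as stated.

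\smallskip
(3) Take $k=2$, $e=1$ and $Y$ a sphere of dimension $d-1\ge2$. Enlarge $S$ to the orbit of $x_0$ under the group generated by $(z,w)\mapsto(z+1,-w)$. The three points nearest to $(0,o)$ are still $x_0,s_1,s_2$, and all others are strictly farther. So $(0,o)$ lies in $B_3(x_0)\setminus\overline{b_3(x_0)}$. The isometries which commute with the group act transitively, so the same happens for every base point. In the periodic case, therefore, moving the base point is no substitute for perturbing the metric.
\end{exam}

\begin{exam}
In Theorem~\ref{porous}, ``geodesic'' cannot be weakened to ``path connected''. Give $[0,10]$ the metric $\min(|x-y|,1)$, and let $S=\{a,b\}$ be any pair of points. The points at Euclidean distance more than $1$ from both form a nonempty open set. It lies in $B_1(a)$ and misses $b_1(a)$.
\end{exam}

\begin{exam}
We have read the remark on conformal metrics in \cite{VPRS} as referring to a conformal class. One could instead allow only metrics of constant curvature, and then the conjecture is false. The group of any flat Klein bottle contains translations by two orthogonal vectors. So every orbit contains the vertices of a rectangle, and three mediatrices pass through its center. For the related question of generic Dirichlet domains in hyperbolic space, see \cite{Ka}.
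\end{exam}

\end{document}
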